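\documentclass{amsart}
\usepackage{amssymb,booktabs,longtable,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Cl{\operatorname{Cl}}
\def\Eff{\operatorname{Eff}}
\def\Mov{\operatorname{Mov}}
\def\Spec{\operatorname{Spec}}
\def\cone{\operatorname{cone}}
\def\lcm{\operatorname{lcm}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Combinatorially minimal terminal Fano 3-folds]
{On combinatorially minimal terminal Fano 3-folds with a 2-torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
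We give short, computer-free proofs of Nicolussi's results on terminal Fano
threefolds with a two-torus action and no contractible prime divisor.
His bound on the rank of the class group extends to all varieties with
finitely generated Cox ring and no such divisor.
In the $\QQ$-factorial classification we recover his twelve varieties
and find a thirteenth, a quotient of $\PP_1\times\PP_1\times\PP_1$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of terminal Fano threefolds
with a large torus action.
The ground field $\KK$ is algebraically closed and has characteristic zero.

The toric case is due to Kasprzyk~\cite{Ka}.
For a torus of dimension two, Bechtold, Hausen, Huggenberger and
Nicolussi~\cite{BHHN} introduced the anticanonical complex and determined the
$\QQ$-factorial varieties of Picard number one.
Nicolussi~\cite{Ni,NiTh} went on to study the \emph{combinatorially minimal}
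varieties, those on which no birational contraction contracts a prime divisor.
His paper~\cite{Ni} has two main theorems, and we treat both.

The first bounds the Picard number $\rho(X)$ and the rank $\delta(X)$
of $\Cl(X)$. We prove it by a dimension count that needs neither the torus
action, nor terminality, nor the Fano property.

\begin{theorem}
\label{thm:bound}
Let $X$ be a combinatorially minimal normal projective variety whose divisor
class group and Cox ring are finitely generated.
Then $\rho(X)\le\delta(X)\le\dim(X)$.
In particular, $\delta(X)\le3$ for every rational combinatorially minimal
terminal Fano threefold with an effective two-torus action.
\end{theorem}

For toric varieties this amounts to Steinitz's bound $2d$ on the size of a
minimal positively spanning subset of $\QQ^d$.
For the related case of Fano varieties whose effective divisors are all nef,
see Druel~\cite{Dr}.

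The second theorem is the classification.
As printed, \cite[Thm.~1.2]{Ni} omits one variety, No.~2.13 below,
so we prove it in the following corrected form.
The first twelve rows and their numbers are Nicolussi's.

\begin{theorem}
\label{thm:list}
The non-toric rational combinatorially minimal terminal $\QQ$-factorial Fano
threefolds $X$ with an effective two-torus action and $\delta(X)>1$
are precisely the Fano varieties with Cox ring
$\KK[T_1,\ldots,T_6]/\langle g\rangle$ and degrees $w_i=\deg(T_i)$
as in the following table.
{\renewcommand{\arraystretch}{1.7}
\begin{longtable}{llcc}
\toprule
No. & $g$ & $\Cl(X)$ & $[w_1,\ldots,w_6]$\\
\midrule
2.01 & $T_1T_2+T_3T_4+T_5T_6$ & $\ZZ^2$ &
$\mat{1&0&1&0&1&0\\0&1&0&1&0&1}$\\
2.02 & $T_1T_2^2+T_3T_4^2+T_5T_6^2$ & $\ZZ^2$ &
$\mat{1&0&1&0&1&0\\0&1&0&1&0&1}$\\
2.03 & $T_1T_2+T_3T_4+T_5T_6$ & $\ZZ^2\oplus\ZZ/3\ZZ$ &
$\mat{1&0&1&0&1&0\\0&1&0&1&0&1\\ \bar2&\bar1&\bar1&\bar2&\bar0&\bar0}$\\
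2.04 & $T_1T_2^2+T_3T_4^2+T_5T_6^2$ & $\ZZ^2\oplus\ZZ/3\ZZ$ &
$\mat{1&0&1&0&1&0\\0&1&0&1&0&1\\ \bar1&\bar1&\bar2&\bar2&\bar0&\bar0}$\\
2.05 & $T_1T_2+T_3^2T_4+T_5T_6$ & $\ZZ^2$ &
$\mat{2&0&1&0&1&1\\0&1&0&1&0&1}$\\
2.06 & $T_1T_2+T_3T_4^2+T_5^2T_6^2$ & $\ZZ^2$ &
$\mat{1&1&2&0&1&0\\1&1&0&1&0&1}$\\
2.07 & $T_1T_2T_3+T_4T_5+T_6^2$ & $\ZZ^2$ &
$\mat{1&1&0&2&0&1\\0&0&2&1&1&1}$\\
2.08 & $T_1T_2T_3+T_4T_5^2+T_6^2$ & $\ZZ^2$ &
$\mat{1&1&0&2&0&1\\1&0&1&0&1&1}$\\
2.09 & $T_1T_2T_3^2+T_4T_5+T_6^2$ & $\ZZ^2$ &
$\mat{1&1&0&2&0&1\\0&0&1&1&1&1}$\\
2.10 & $T_1T_2T_3^2+T_4T_5^2+T_6^2$ & $\ZZ^2$ &
$\mat{1&1&0&2&0&1\\0&0&1&0&1&1}$\\
2.11 & $T_1T_2+T_3^2T_4+T_5^2$ & $\ZZ^2$ &
$\mat{2&0&1&0&1&1\\1&1&0&2&1&0}$\\
2.12 & $T_1T_2T_3+T_4^2+T_5^2$ & $\ZZ^2\oplus\ZZ/2\ZZ$ &
$\mat{1&1&0&1&1&0\\0&0&2&1&1&1\\ \bar0&\bar1&\bar1&\bar1&\bar0&\bar0}$\\
2.13 & $T_1T_2+T_3^2+T_4^2$ & $\ZZ^2\oplus\ZZ/4\ZZ$ &
$\mat{1&1&1&1&0&0\\0&0&0&0&1&1\\ \bar0&\bar2&\bar1&\bar3&\bar0&\bar1}$\\
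\bottomrule
\end{longtable}}
\noindent
These thirteen varieties are pairwise non-isomorphic,
and the smooth ones are Nos.~2.01 and~2.02.
\end{theorem}

The original argument divides the classification into fifteen constellations.
One is carried out in~\cite{Ni}, by lattice point estimates followed by computer
searches, and the others in the thesis~\cite{NiTh}.
From that work we keep the Cox ring framework and the idea of exploiting that
terminal threefold singularities are isolated~\cite[Rem.~2.16]{Ni}.
Two observations replace the anticanonical complex and the searches.
First, as in the two-ray game~\cite{Co}, all small $\QQ$-factorial modifications
of $X$ are terminal, so we can use all Mori chambers at once.
Second, in rank two each extremal ray of the effective cone can be studied by
itself, and this already bounds every exponent by two.
The only classification of singularities that we need is the terminal lemma
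for cyclic quotients. No result of~\cite{BHHN,Ni,NiTh} is used.

Section~\ref{sec:cox} collects the background.
Theorem~\ref{thm:bound} is proved in Section~\ref{sec:min}.
In Section~\ref{sec:three} we exclude $\delta(X)=3$ in the $\QQ$-factorial case,
and in Section~\ref{sec:class} we derive the table.
Section~\ref{sec:ex} shows that every row occurs and describes No.~2.13
geometrically.

\section{Cox rings of complexity one and terminal quotients}
\label{sec:cox}

We begin with the description of the Cox ring due to Hausen, S\"u\ss\ and
Herppich \cite{HaSu,HaHe}; see also~\cite[Secs.~3.4, 4.4]{ADHL}.

\begin{construction}
\label{con:cox}
Let $X$ be a non-toric rational normal projective threefold with an effective
two-torus action. Put $K:=\Cl(X)$ and $\delta:=\delta(X)$.
The Cox ring $R$ has finitely many pairwise non-associated $K$-prime generators,
the \emph{variables}. Here $K$-prime means homogeneous and prime with respect to
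products of homogeneous elements.
The variables split into \emph{blocks} of sizes $n_0,\ldots,n_r\ge1$,
where $r\ge2$, and $m\ge0$ \emph{free} variables.
The $i$-th block comes with a monomial $M_i$ involving exactly its variables.
All $M_i$ have the same degree $\mu$.
The ideal of relations is generated by $r-1$ linear forms in the $M_i$,
such that any two of the $M_i$ form a basis of their common span in $R$.
For $r=2$ we may take the relation to be $M_0+M_1+M_2$.

A variable that forms a block by itself is a \emph{singleton}.
We may assume that its exponent is at least two, since it could otherwise be
eliminated. From $\dim(R)=3+\delta$ we see that there are $r+2+\delta$
variables, that is,
\begin{equation}
\label{eq:count}
(n_0-1)+\ldots+(n_r-1)+m\ =\ \delta+1 .
\end{equation}
Write $[w]\in K$ for the degree of a variable $w$. The anticanonical class is
$$
\kappa\ =\ \sum_w\,[w]-(r-1)\mu .
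$$
\end{construction}

We often identify a variable with its degree.
Thus a set $I$ of variables has a rank, spans $\cone(I)\subseteq K_\QQ$,
and may or may not generate $K$.

\begin{remark}
\label{rem:git}
The quasitorus $H:=\Spec\KK[K]$ acts on $\overline X:=\Spec R$.
The \emph{support} of a point of $\overline X$ is the set of variables not
vanishing there. By the shape of the relations, a set of variables is a support
if and only if it contains either no block or at least $r$ blocks.
We use the following facts from~\cite[Secs.~3.1--3.3]{ADHL}.
\begin{enumerate}[label=(\roman*)]
\item
A class $\theta\in\Mov(X)^\circ$ defines a projective GIT quotient $X_\theta$ of
$\overline X$, isomorphic to $X$ in codimension one.
It is covered by the open sets
$$
U_I\ :=\ \Spec\,R[w^{-1};\,w\in I]_0,
$$
where $I$ runs through the supports with $\theta$ in the relative interior
$\cone(I)^\circ$. If $X$ is Fano, then $\kappa\in\Mov(X)^\circ$ and $X=X_\kappa$.
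\item
$X_\theta$ is $\QQ$-factorial if and only if all these supports have rank
$\delta$. In that case the quotient is geometric, and the image of a semistable
point is smooth if and only if the point is smooth on $\overline X$ and its
support generates~$K$.
\end{enumerate}
\end{remark}

\begin{lemma}
\label{lem:squares}
If $r=2$ and $M_0=f^2$, $M_1=h^2$ with monomials $f,h$, then
$\deg(f)\ne\deg(h)$.
\end{lemma}

\begin{proof}
Otherwise a variable of $M_2$, being $K$-prime, divides one of the homogeneous
elements $f\pm\sqrt{-1}\,h$. But its zero set contains points with
$f=\sqrt{-1}\,h\ne0$ and points with $f=-\sqrt{-1}\,h\ne0$.
\end{proof}

We turn to singularities. Those of a terminal threefold are isolated,
and a finite cover of a terminal variety that is \'etale in codimension one
is terminal~\cite[5.18, 5.20]{KM}.

\begin{theorem}[Terminal lemma~\cite{Wh,MS}]
\label{thm:tl}
Let a finite group $G$ act diagonally on $\KK^3$ and freely outside the origin,
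so that each of the three weights generates the character group of $G$.
Then $\KK^3/G$ is terminal if and only if two of the weights add up to zero.
\end{theorem}

We need two consequences.
The second is a special case of Mori's classification~\cite{Mo},
but it has a short direct proof.

\begin{lemma}
\label{lem:opp}
In the setting of Theorem~\ref{thm:tl}, if both $(a,b,c)$ and $(a,b,-c)$ are
the weights of terminal quotients, then $a+b=0$.
\end{lemma}

\begin{proof}
If not, then $c$ lies in both $\{-a,-b\}$ and $\{a,b\}$. Say $c=-a$.
Then $c\ne b$, so $a=-a$. Hence $|G|\le2$ and $a+b=0$ after all.
\end{proof}

\begin{lemma}
\label{lem:node}
Let a finite group $G$ act diagonally on the node
$Y=V(xy+z^2+t^2)\subseteq\KK^4$, freely outside the origin and with terminal
quotient. Then no element $\ne1$ of $G$ multiplies $z$ and $t$ by the same
scalar. In particular, $|G|\le2$.
\end{lemma}

\begin{proof}
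Suppose there is such an element. Passing to a subgroup, we may assume that $G$
has prime order and that $x,y,z,t$ have weights $1+c,\,1-c,\,1,\,1$,
all nonzero by freeness.
Write $Y=V(xy-uv)$ with linear forms $u,v$ in $z,t$.
Blowing up the plane $V(x,u)$ gives an equivariant small resolution,
whose quotient by $G$ is again terminal.
Its two charts have coordinates $(x/u,u,y)$ and $(u/x,v,x)$, of weights
$$
(c,\,1,\,1-c)\qquad\text{and}\qquad(-c,\,1,\,1+c).
$$
As the singularities are isolated, $c\ne0$.
Theorem~\ref{thm:tl} gives $c=2$ in the first chart and $c=-2$ in the second.
So $|G|=2$ and $c=0$, a contradiction.
Finally, the character by which $G$ acts on $z/t$ is injective and takes values
in $\{\pm1\}$.
\end{proof}

\section{Combinatorial minimality and the rank}
\label{sec:min}

In this section, $X$ is any variety as in Theorem~\ref{thm:bound}.
Its Cox ring $R$ is a domain of dimension $\dim(X)+\delta(X)$.
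Fix a finite system of pairwise non-associated $\Cl(X)$-prime generators.
Their degrees span the pointed, full-dimensional cone $\Eff(X)$;
see~\cite[Secs.~1.5, 1.6, 3.3]{ADHL}.

\begin{remark}
\label{rem:min}
Combinatorial minimality is equivalent to $\Eff(X)=\Mov(X)$.
This is~\cite[Cor.~6.8]{Ha}, applied to a small $\QQ$-factorial modification
of~$X$. The cone $\Mov(X)$ is the intersection of the cones spanned by all
generators but one~\cite[Prop.~4.1]{Ha}.
So the condition says that each extremal ray of $\Eff(X)$ contains at least two
generators.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For a face $F$ of $\Eff(X)$, let $R_F\subseteq R$ be the sum of the homogeneous
components with degree in $F$. This is the subalgebra generated by the generators
lying in $F$. Since $F$ is a face, every homogeneous factor of a nonzero
homogeneous element of $R_F$ belongs to $R_F$.

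Let $F'$ be a facet of $F$.
Choose an extremal ray of $F$ outside $F'$ and two generators $f,g$ on it.
If $f$ divides $gh$ with $h\in R_F$ homogeneous, then $f$ divides $h$ in $R$,
hence in $R_F$. So $f,g$ is a regular sequence in $R_F$.
Both elements lie in the kernel of the projection $R_F\to R_{F'}$,
which is a surjective ring homomorphism. Therefore
$$
\dim(R_F)\ \ge\ \dim(R_{F'})+2 .
$$
A full flag of faces now gives $\dim(X)+\delta(X)=\dim(R)\ge2\delta(X)$.
The inequality $\rho(X)\le\delta(X)$ is clear.
The last assertion follows because the threefolds in question are toric or
covered by Construction~\ref{con:cox}.
\end{proof}

\section{Terminal $3$-folds without contractible divisors}
\label{sec:three}

In this section and the next, $X$ is a non-toric rational combinatorially minimal
terminal $\QQ$-factorial Fano threefold with an effective two-torus action and
$\delta>1$. By Theorem~\ref{thm:bound}, we have $\delta\in\{2,3\}$.
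We first remove the dependence on the Mori chamber of $\kappa$.

\begin{lemma}
\label{lem:charts}
For every support $I$ of rank $\delta$, the variety $U_I$ is an open subset of a
$\QQ$-factorial terminal $X_\theta$.
\end{lemma}

\begin{proof}
Take a general $\theta\in\cone(I)$. It lies in $\Eff(X)^\circ=\Mov(X)^\circ$,
and $X_\theta$ is $\QQ$-factorial and contains $U_I$.
Let $f\colon W\to X$ and $h\colon W\to X_\theta$ be a common resolution.
The divisor $D:=f^*K_X-h^*K_{X_\theta}$ is $h$-exceptional,
and $-D$ is $h$-nef because $-K_X$ is ample.
The negativity lemma~\cite[3.39]{KM} gives $D\ge0$.
Thus discrepancies over $X_\theta$ are at least those over $X$.
\end{proof}

The next lemma is our main tool; compare~\cite[Prop.~2.15, Rem.~2.16]{Ni}.

\begin{lemma}
\label{lem:del}
Let $I$ arise from the set of all variables by deleting
\begin{enumerate}[label=(\alph*)]
\item one variable from each block, or
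\item two variables that do not belong to two different blocks.
\end{enumerate}
Suppose that $I$ has rank $\delta$. Then $I$ generates $K$.
In case~(a), moreover, at most two of the deleted variables have exponent
bigger than one.
\end{lemma}

\begin{proof}
In both cases $I$ is a support, and the points with support $I$ form a set of
dimension $\delta+1$. Its image in $U_I$ has dimension one, so it contains a
smooth point by Lemma~\ref{lem:charts}.
By Remark~\ref{rem:git}~(ii), $I$ generates $K$ and $\overline X$ is smooth at
some point with support $I$.
The Jacobian of the relations has rank $r-1$ there, so at least $r-1$ of the
differentials $dM_i$ are nonzero.
In case~(a), $dM_i\neq0$ means that the variable deleted from the $i$-th block
has exponent one.
\end{proof}

\begin{lemma}
\label{lem:block}
Some block has at least two variables.
\end{lemma}

\begin{proof}
Suppose $M_i=z_i^{l_i}$ for all $i$, and let $S$ be the set of the $\delta+1$ free
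variables. By Lemma~\ref{lem:del}~(a), $S$ does not have rank $\delta$.
So it spans a hyperplane not containing~$\mu$.
By Remark~\ref{rem:min}, $S$ consists of three variables on one ray if $\delta=2$,
and of two pairs on two rays if $\delta=3$.

Let $p\colon K\to\ZZ$ be the surjection with $p(S)=0$ and $p(\mu)>0$.
The inequality $p(\kappa)>0$ reads $\sum 1/l_i>r-1$.
Hence $r=2$, and the exponents are $(2,2,l)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
Deleting $z_i$ and a free variable shows $p(\mu)=\lcm(l_j;\,j\ne i)$ for every $i$.
This leaves only $(2,2,2)$.

Take $s,s'\in S$ on a common ray and a third $s''\in S$.
Deleting $s',s''$ shows that $K$ is generated by the independent set
$\{z_0\}\cup(S\setminus\{s',s''\})$ and the two-torsion classes $[z_i]-[z_j]$.
So these classes make up the whole torsion subgroup, and $[s]$ is primitive
modulo torsion. By symmetry so is $[s']$.
Thus $[s]-[s']$ is torsion, say a multiple of $[z_0]-[z_1]$.
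Now deleting $z_2,s''$ shows that $[z_0]-[z_1]$ generates the torsion subgroup.
Then two of the three classes $[z_i]$ coincide, against Lemma~\ref{lem:squares}.
\end{proof}

\begin{proposition}
\label{prop:two}
We have $\delta=2$.
\end{proposition}

\begin{proof}
Suppose $\delta=3$, so that there are $r+5$ variables.
Let $F$ be a facet of $\Eff(X)$ with $\mu\notin F$.
Each block has a variable outside $F$, and the two extremal rays of $F$ contain at
least two variables each. This accounts for all variables:
\begin{itemize}
\item[$(*)$] $F$ contains exactly four variables, two on each extremal ray,
and the variables outside $F$ are one from each block.
\end{itemize}
Let $\varphi_F\colon K\to\ZZ$ be the surjection vanishing on $F$ with
$\varphi_F(\mu)>0$.

Consider distinct variables $w,w'$ of one block and any facet $F$ with $w\notin F$.
Then $\mu\notin F$ and $w'\in F$.
Replacing $w'$ by $w$ among the four variables of $F$ gives a set of rank three as
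in Lemma~\ref{lem:del}~(a). Hence $\varphi_F(w)=1$, and $w$ has exponent
$\varphi_F(\mu)$. Such a set exists by Lemma~\ref{lem:block}, so some block
variable has exponent one. The exponent of a singleton would divide every
$\varphi_F(\mu)$ and make this impossible.
So there are no singletons, and $r\le3$ by~\eqref{eq:count}.

It follows that every variable lies in a facet not containing $\mu$:
for block variables we have just seen this, and for free ones it is part of~$(*)$.
So all variables lie on extremal rays, two on each.
Thus $r+5$ is even and $r=3$.
There are four extremal rays, and~\eqref{eq:count} gives $m=0$ and $n_i=2$ for
all~$i$. No facet contains $\mu$, as it would then contain all variables.
By~$(*)$, each block occupies two opposite rays.

The four variables outside a facet have the same exponent.
Hence all exponents agree, and they equal one.
This gives $\kappa=4\mu-2\mu=2\mu$.
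Pick variables $w,w''$ from different blocks on opposite rays.
Then $\{w,w''\}$ is a support of rank two with $\kappa\in\cone(w,w'')^\circ$,
contradicting the $\QQ$-factoriality of $X$.
\end{proof}

\section{The classification in rank two}
\label{sec:class}

Now there are $r+4$ variables.
Let $P$ and $Q$ be the sets of variables on the two extremal rays of $\Eff(X)$.
Let $p,q\colon K\to\ZZ$ be the surjections that are nonnegative on $\Eff(X)$ and
satisfy $p(Q)=0$ and $q(P)=0$. We call $(p,q)$ the \emph{bidegree}.
Its kernel is the torsion subgroup $K^t$, whose order we denote by $n$.

A \emph{corner} is a set $\{u,v\}$ of two variables that has rank two and contains
no block. It is a support, and $U_{\{u,v\}}=Y/G$, where
$Y\subseteq\overline X$ is given by $u=v=1$ and $G\subseteq H$ is the finite group
with character group $K_{uv}:=K/\langle[u],[v]\rangle$.
The \emph{weight} of a variable at the corner is its class in $K_{uv}$.

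\begin{lemma}
\label{lem:corner}
At any corner, $Y/G$ is terminal and $G$ acts freely on $Y\setminus\{0\}$.
After eliminating variables that occur as linear monomials, we have
$$
Y=\KK^3\qquad\text{or}\qquad Y=V(xy+z^l+t^{l'})\subseteq\KK^4
\quad\text{with } l,l'\ge2 .
$$
\end{lemma}

\begin{proof}
Terminality is Lemma~\ref{lem:charts}.
No monomial becomes constant on setting $u=v=1$,
so $Y$ has a diagonal $\KK^*$-action with positive weights.
The finite singular locus of $Y/G$ is therefore contained in the image of $0$,
and freeness follows from Remark~\ref{rem:git}~(ii).

There remain $r+2$ variables, at least one in each block.
If one of them is free, the monomials become $r+1$ pure powers.
At most two are non-linear by Lemma~\ref{lem:del}~(a), so $Y=\KK^3$.
Otherwise the monomials become $x^ay^b$ and $r$ pure powers.
Lemma~\ref{lem:del}~(a), applied to $\{u,v,x\}$ and $\{u,v,y\}$, shows that at most
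two of these powers are non-linear, and that $a=b=1$ if two are.
\end{proof}

Thus Theorem~\ref{thm:tl} applies when $Y=\KK^3$, and Lemma~\ref{lem:node} applies
when $Y$ is a node.
If the bidegrees $(1,0)$ and $(0,1)$ both occur, then
$|K_{uv}|=n\,|\det(u,v)|$, the determinant being that of the two bidegrees.
If moreover $\det(u,v)=\pm1$, we identify $K_{uv}$ with $K^t$.

\begin{proposition}
\label{prop:boundary}
If $\mu$ lies on the boundary of $\Eff(X)$, then $R$ is No.~2.13.
\end{proposition}

\begin{proof}
Say $q(\mu)=0$. Then $Q$ consists of free variables.
By Lemma~\ref{lem:block} and~\eqref{eq:count}, we have $Q=\{s,s'\}$, one block
$\{x,x'\}$, and otherwise only singletons.
Lemma~\ref{lem:del}~(a) for $\{x,s,s'\}$ and $\{x',s,s'\}$ shows that $r=2$,
that $p(x)=p(x')=1$, and that $x,x'$ have exponent one.
So $p(\mu)=2$ and the relation is $xx'+z^2+t^2$.
Deleting $z$ and one of $s,s'$ gives $q(s)=q(s')=1$.

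Put $a:=[z]-[x]$, $b:=[t]-[x]$ and $c:=[s']-[s]$.
The corners $\{x,s\}$ and $\{x,s'\}$ have $Y=\KK^3$ with weights $(a,b,c)$ and
$(a,b,-c)$ in $K^t$. Lemma~\ref{lem:opp} gives $b=-a$.
Since $2a=2b$, and $a\ne b$ by Lemma~\ref{lem:squares}, the generator $a$ has order
four. After exchanging $z$ and $t$ if necessary, $c=a$. This is No.~2.13.
\end{proof}

For the rest of this section we assume $\mu\in\Eff(X)^\circ$.
Then no block is contained in $P$ or in $Q$.
The \emph{$p$-part} of a monomial is obtained by setting the variables of $Q$ equal
to one. The following proposition looks at one ray only;
it holds equally with $q,P$ in place of $p,Q$.

\begin{proposition}
\label{prop:types}
Up to renumbering the monomials, $p$ is of one of five types:
\begin{center}
\begin{tabular}{cclccc}
\toprule
type & $|Q|$ & $p$-parts of $M_0,\ldots,M_r$ & free variables outside $Q$
& $p(\mu)$ & $p(\kappa)$\\
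\midrule
A & $3$ & $u_0,\ u_1,\ u_2$ & none & $1$ & $2$\\
B & $3$ & $z_0^2,\ z_1^2,\ z_2^2$ & none & $2$ & $1$\\
C & $2$ & $z_0^2,\ z_1^2,\ u_2,\ldots,u_r$ & one, with $p=1$ & $2$ & $3$\\
D & $2$ & $xx',\ z_1^2,\ u_2,\ldots,u_r$ & none & $2$ & $3$\\
E & $2$ & $xx',\ z_1^2,\ z_2^2$ & none & $2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
In type~A, all blocks have size two and $m=0$.
In type~B, all block variables in $Q$ have exponent one.
\end{proposition}

\begin{proof}
Put $d:=p(\mu)$. If $d=1$, there are no singletons, so~\eqref{eq:count} gives
$r=2$, $m=0$ and $n_i=2$. Each block has exactly one variable outside $Q$,
and we are in type~A.
Assume $d\ge2$. Since each block has a variable outside $Q$,
we have $|Q|\in\{2,3\}$.

\smallskip
\emph{Suppose $|Q|=3$.}
The variables outside $Q$ are one from each block.
Let $w$ be one of them, and suppose its block also contains some $y\in Q$.
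Lemma~\ref{lem:del}~(a) for $(Q\setminus\{y\})\cup\{w\}$ gives $p(w)=1$,
so $w$ has exponent $d$.
This applies to at least two variables $w$, namely those in $P$.
Counting the singletons too, all variables outside $Q$ have exponent at least two.
The same application of the lemma now shows that $r=2$ and that $y$ has exponent
one. The $p$-parts have exponents $d,d,l$ with $l\ge2$ dividing $d$.
Then $0<p(\kappa)=2+d/l-d$ forces $d=l=2$. This is type~B.

\smallskip
\emph{Suppose $|Q|=2$.}
Among the $r+2$ variables outside $Q$, either one is free or two share a block.
Call this variable, or these two, \emph{spare}, and call the other variables
outside $Q$ \emph{ordinary}.
For each spare $w$, Lemma~\ref{lem:del}~(a) applies to $Q\cup\{w\}$.
It shows that $p(w)=1$ and that at most two variables outside $Q\cup\{w\}$ have
exponent bigger than one. For ordinary $w$, the number $p(w)$ divides $d$.

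We claim $d=2$. If no ordinary variable has exponent one, there are at most two
ordinary variables. Then $r=2$ and there are two spare variables, both of exponent
one, so $d=2$.
Now let $u$ be ordinary of exponent one, so that $p(u)=d$.
As $u$ is not a singleton, we can write $Q=\{y,y'\}$ with $y'$ in the block of $u$.
Then $\{u,y\}$ is a corner, and $p$ induces a surjection $K_{uy}\to\ZZ/d\ZZ$.
On $Y$, the monomial of $u$ becomes a power of $y'$, and the other monomials become
their $p$-parts. If $Y$ is singular, Lemma~\ref{lem:corner} again gives two spare
variables of exponent one, so $d=2$.
If $Y=\KK^3$, then for each coordinate $w$ the number $p(w)$ is prime to $d$.
Since it is also zero or a divisor of $d$, it equals one.
Theorem~\ref{thm:tl} gives $1+1\equiv0$ modulo $d$, proving the claim.

So the $p$-part of an ordinary variable is linear, with $p=2$, or a square,
with $p=1$. There are at most two squares.
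By Lemma~\ref{lem:del}~(b), a variable with odd $p$ survives each deletion of
two variables considered next.
If the spare variable is free, delete it together with an ordinary variable,
a squared one if possible. This shows that there are two squares, which is type~C.
If there are two spare variables, deleting both shows that there is a square.
One square is type~D, and two squares with $r=2$ is type~E.
With two squares and $r\ge3$, there would be a corner $\{u,y\}$ as above,
with $Y=V(xx'+z_1^2+z_2^2)$.
The element of $G$ given by $p$ modulo two would act by $-1$ on both $z_1$
and~$z_2$, against Lemma~\ref{lem:node}.

The values of $p(\kappa)$ follow from the formula for $\kappa$.
\end{proof}

It remains to match the two rays and to determine the torsion.

\begin{proposition}
\label{prop:match}
Up to exchanging $p$ and $q$, the relation and the bidegrees are those of one of
Nos.~2.01, 2.02, 2.05--2.12.
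\end{proposition}

\begin{proof}
\emph{Case 1: one ray, say $q$, has type~A.}
Then $M_i=x_i^{a_i}y_i$ with $x_i\in P$.
If $p$ has type~A or~B, we get No.~2.01 or No.~2.02.
Otherwise $p$ has type~D or~E, say with $M_2=x_2y_2$ and $y_2$ of bidegree $(1,1)$.
In type~E, the class $\kappa$ has bidegree $(2,2)$ and lies on the ray of the
support $\{y_2\}$, against $\QQ$-factoriality. Type~D is No.~2.05.

\smallskip
In the remaining cases $\mu$ has bidegree $(2,2)$.
The letters $x,x',x''$ will denote variables in $P$, and $y,y'$ variables in $Q$.
The variables $e,e',z$ have bidegree $(1,1)$, while $u$ and $v$ have bidegrees
$(2,1)$ and $(1,2)$.

\smallskip
\emph{Case 2: one ray, say $q$, has type~B.}
Two of the three monomials contain a variable of $Q$.
Their other variables lie in $P$ and have exponent one,
so their $p$-parts are not squares.
Thus $p$ has type~D, with the square in the third monomial.
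The squared variable lies neither in $P$ nor in $Q$, so that monomial is $z^2$.
We get $xx'y^2+x''y'^2+z^2$, which is No.~2.10.

\smallskip
From now on both types are among C, D and~E, so $|P|=|Q|=2$.
Call the spare free variable for $p$, or the monomial containing the two spare
variables, the \emph{$p$-carrier}; define the $q$-carrier likewise.
Every free variable is a carrier.
A monomial that is not a carrier has just one variable outside $P$ and one outside
$Q$. So it has the form $z^2$ or $x^ay^b$ with $a,b\in\{1,2\}$.
Let $k$ be the number of singletons.

\smallskip
\emph{Case 3: the carriers coincide.}
The carrier is a free variable $e$ or has the form $ee'$, $xye$ or $xx'yy'$.
In each case the ray through $(1,1)$ is the cone of a support:
take $\{e\}$ or, in the last case, the remaining $r$ blocks, which are singletons.
Hence $p(\kappa)\ne q(\kappa)$ by $\QQ$-factoriality.
We may therefore assume that $q$ has type~E and $p$ has type~D.
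Then $r=2$, and the two other monomials are $xy^2$ and one of $x'^2y'^2$, $z^2$.
As $|P|=2$, the relation is
$$
ee'+xy^2+x'^2y'^2\qquad\text{or}\qquad x'y'e+xy^2+z^2 .
$$
These are Nos.~2.06 and~2.08.

\smallskip
If the carriers differ, the $p$-carrier is a free variable $x$ or has the form
$xv$ or $xx'y^b$. Symmetrically, the $q$-carrier is a free variable $y$ or has the
form $uy$ or $x^ayy'$.

\smallskip
\emph{Case 4: the carriers differ, and one has three variables.}
Say the $p$-carrier is $xx'y^b$. It uses up $P$.
So the $q$-carrier is $y'$ or $uy'$, and all other monomials are squares of
singletons.
If it is $y'$, then $k=r\ge2$, and type~C for $q$ gives $k=2$ and $b=1$.
This is No.~2.12.
If it is $uy'$, then $r=k+1$ and there are $k$ squares among the $p$-parts.
This rules out type~E for $p$, so $k=1$.
We get $xx'y^b+uy'+z^2$, which is No.~2.07 or No.~2.09.

\smallskip
\emph{Case 5: the $p$-carrier is $x$ or $xv$, and the $q$-carrier is $y$ or $uy$.}
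The other monomials are one $x'^ay'^b$ and $k$ squares of singletons.
There are $k+a-1$ squares among the $p$-parts and $k+b-1$ among the $q$-parts.

If both carriers are free, then $k=r\ge2$, so $k=2$ and $a=b=1$.
Deleting $x,y$ leaves only variables with $p+q$ even.
They do not generate $[x]$, against Lemma~\ref{lem:del}~(b).

If neither is free, then $r=k+2$. This rules out type~E on both sides,
so $(k,a,b)$ is $(0,2,2)$ or $(1,1,1)$.
The corner $\{u,v\}$ has $Y=\KK^3$, with coordinates $x,x',y'$ or $x',y',z$
respectively. The map $p+q\colon K_{uv}\to\ZZ/3\ZZ$ sends their weights to
$(1,1,1)$ or $(2,2,2)$, against Theorem~\ref{thm:tl}.

So we may assume that the carriers are $x$ and $uy$. Then $r=k+1$ and $k+a=3$.
For $k=2$, the type of $q$ could be neither D nor~E.
Hence the relation is $uy+x'^2y'^b+z^2$. For $b=1$ this is No.~2.11.
Suppose $b=2$. The corner $\{x,y'\}$ is a node, so $n\le2$.
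At the corner $\{x',y\}$, the coordinates $y'$ and $z$ of $Y=\KK^3$ both generate a
group of order $n$, so their weights agree.
Comparing bidegrees gives $[z]=[x']+[y']$, against Lemma~\ref{lem:squares}.
\end{proof}

\begin{proposition}
\label{prop:torsion}
The $K$-graded ring $R$ is one of Nos.~2.01--2.12.
\end{proposition}

\begin{proof}
We go through the outcomes of Proposition~\ref{prop:match}.
In each of them the bidegrees $(1,0)$ and $(0,1)$ occur.
Number the variables as in the table, put $w_i:=[T_i]$, and write $ij$ for the
corner $\{T_i,T_j\}$.

\smallskip
\emph{Nos.~2.06, 2.08, 2.10, 2.11.}
The respective corners $36$, $34$, $34$, $46$ are nodes with $|G|=2n$.
Lemma~\ref{lem:node} gives $n=1$.

\smallskip
\emph{No.~2.12.}
The corner $16$ is the node $V(T_2T_3+T_4^2+T_5^2)$ with $|G|=n$.
Lemmas~\ref{lem:squares} and~\ref{lem:node} give $w_4\ne w_5$ and $n=2$.
The weights of $T_2$ and $T_3$ are nonzero, since $G$ acts freely on their axes.
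This is the grading in the table.

\smallskip
\emph{Nos.~2.07, 2.09.}
The corner $34$ has coordinates $T_1,T_2,T_6$ and $|G|\ge2n$,
and there $w_1+w_2=2w_6$. Apply Theorem~\ref{thm:tl}.
If $w_1+w_2$ vanishes at this corner, then $|G|\le2$ and $n=1$.
Otherwise we may assume $w_1+w_6\in\langle w_3,w_4\rangle$,
and the bidegrees show $w_1+w_6=w_4$.
Then the coordinate $T_6$ has weight zero at the corner $14$.
As this weight generates $K^t$, again $n=1$.

\smallskip
\emph{No.~2.05.}
Put $a:=w_3-w_5$, $b:=w_1-2w_5$ and $c:=w_4-w_2$.
The corners $25$ and $45$ have weights $(a,b,c)$ and $(a,b,-c)$,
so $b=-a$ by Lemma~\ref{lem:opp}.
Using $w_1+w_2=w_5+w_6$, we find that the coordinates $T_1,T_2,T_5$ at the corner
$36$ have weights $(-3a,2a,-a)$.
Since $2a$ generates $K^t$, the order $n$ is odd.
So the pairwise sums $-a,-4a,a$ all generate $K^t$.
One of them is zero, hence $n=1$.

\smallskip
\emph{Nos.~2.01, 2.02.}
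Write $M_i=x_iy_i^l$ with $l\in\{1,2\}$, and let $\{i,j,k\}=\{0,1,2\}$.
The corners $\{x_i,y_j\}$ and $\{x_k,y_j\}$ have the weights
$$
\bigl([y_i]-[y_j],\ [y_k]-[y_j],\ \pm([x_k]-[x_i])\bigr).
$$
Lemma~\ref{lem:opp} gives $[y_i]+[y_k]=2[y_j]$ for every $j$.
So the generator $\tau:=[y_0]-[y_2]$ of $K^t$ satisfies $[y_1]-[y_2]=-\tau$ and
$3\tau=0$. Homogeneity gives $[x_i]-[x_2]=-l([y_i]-[y_2])$.
For $\tau=0$ we obtain Nos.~2.01 and~2.02, and otherwise Nos.~2.03 and~2.04.
\end{proof}

\section{The thirteen varieties}
\label{sec:ex}

We finish by checking that every row occurs and by listing the singularities.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Propositions~\ref{prop:two}, \ref{prop:boundary} and~\ref{prop:torsion},
the Cox ring of any variety with the stated properties is in the table.
It determines the variety, since $X=X_\kappa$.

Conversely, fix a row and let $\Lambda$ be the kernel of the degree map
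$\ZZ^6\to K$. The differences of the three exponent vectors of $g$ span a primitive
sublattice of~$\Lambda$. Indeed, this sublattice is primitive even in $\ZZ^6$,
except in Nos.~2.12 and~2.13. There it has index two in its saturation, which is
not contained in $\Lambda$ because the two squared variables have different degrees.
Extend two of these differences to a basis of $\Lambda$ and take it as the rows of
a $4\times6$ matrix.
Any five of the $w_i$ generate $K$, so the columns are primitive.
The bidegrees are nonzero and span the positive quadrant, with at least two on each
axis, so the columns are distinct and span $\QQ^4$ as a cone.
These are the conditions on a defining matrix in~\cite[Sec.~3.4]{ADHL}.
As $\kappa$ lies in the open quadrant, the ring is the Cox ring of a rational Fano
threefold $X=X_\kappa$ with an effective two-torus action.
It is combinatorially minimal by Remark~\ref{rem:min}, and it is not toric because
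$\overline X$ is singular.

Every support whose cone contains $\kappa$ contains either a corner with $\kappa$
in the interior of its cone or one of the following triples, written by their
indices: $456$ in Nos.~2.07--2.10; $125$ or $345$ in No.~2.11; $345$ or $456$ in
No.~2.12; $345$ or $346$ in No.~2.13.
So $X$ is $\QQ$-factorial and is covered by the corresponding $U_I$.
Each triple contains a singleton, so $\overline X$ is smooth over its chart.
Each triple generates $K$, except those shown in the table below.
These generate a subgroup of index two containing none of the other three degrees,
which gives one point of type $\frac12(1,1,1)$.
At a corner, $Y$ and the weights are read off by setting its two variables equal
to one.

The following table lists all singular charts.
Here $C_d$ is the cyclic quotient $\frac1d(1,1,-1)$, and $N$ is the quotient of
$V(xy+z^2+t^2)$ by $\frac12(1,1,1,0)$.
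\begin{center}
\begin{tabular}{lcl}
\toprule
No. & bidegree of $\kappa$ & singular charts\\
\midrule
2.01 & $(2,2)$ & none\\
2.02 & $(2,1)$ & none\\
2.03 & $(2,2)$ & $C_3$ at all six corners\\
2.04 & $(2,1)$ & $C_3$ at all six corners\\
2.05 & $(3,2)$ & $C_2$ at $14$, $16$\\
2.06 & $(3,2)$ & $C_2$ at $13$, $23$; \ $N$ at $36$\\
2.07 & $(3,3)$ & $C_2$ at $13$, $23$; \ $C_4$ at $34$\\
2.08 & $(3,2)$ & $N$ at $14$, $34$\\
2.09 & $(3,2)$ & $C_2$ at $34$\\
2.10 & $(3,1)$ & $N$ at $34$\\
2.11 & $(3,3)$ & $C_4$ at $14$; \ $N$ at $46$\\
2.12 & $(2,3)$ & $C_2$ at $345$; \ $C_4$ at $13$, $23$; \ $N$ at $16$, $26$\\
2.13 & $(2,2)$ & $C_2$ at $345$, $346$; \ $C_4$ at $15$, $16$, $25$, $26$\\
\bottomrule
\end{tabular}
\end{center}
The points $C_d$ are terminal by Theorem~\ref{thm:tl}, and $N$ is a terminal point
of type $cA/2$; see~\cite[Sec.~6]{Re}.
Hence all thirteen varieties are terminal, and exactly the first two are smooth.
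The singularities, together with the unordered pair $\{p(\kappa),q(\kappa)\}$,
distinguish any two rows.
\end{proof}

\begin{remark}
No.~2.13 can be verified without Cox rings.
Put $i:=\sqrt{-1}$ and let $X$ be the quotient of $\PP_1\times\PP_1\times\PP_1$ by
the automorphism of order four
$$
\sigma(a,b,c)\ =\ (-b,\,a,\,ic).
$$
Its square $(-a,-b,-c)$ has eight fixed points.
Four of them are fixed by $\sigma$, with tangent eigenvalues $(i,-i,\pm i)$,
and the other four form two orbits.
So $X$ is a terminal $\QQ$-factorial Fano threefold with $\delta(X)=2$,
and the torsion subgroup of $\Cl(X)$ is $\ZZ/4\ZZ$.
All its effective divisors are nef, so it is combinatorially minimal.
The action $(\lambda a,\lambda b,\lambda'c)$ of a two-torus commutes with $\sigma$
and descends to $X$ with a rational curve as rational quotient; thus $X$ is rational.
Finally, $X$ is not toric. A torus acting on $X$ lifts, up to isogeny, to the
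centralizer of $\sigma$ in $\mathrm{PGL}_2^3$, and there the first two components
agree.

This variety is lost in the proof of~\cite[Prop.~4.2]{Ni}, where the position of
the degrees in $\Cl(X)_\QQ$ is taken to imply that $X$ is a product.
Torsion in $\Cl(X)$ also allows finite quotients of products.
Such quotients are familiar from the work of Mori and Prokhorov~\cite{MP} on
multiple fibers of del Pezzo fibrations.
By Propositions~\ref{prop:boundary} and~\ref{prop:torsion}, the twelve varieties
of~\cite{Ni} are exactly those with $\mu\in\Eff(X)^\circ$.
\end{remark}

\end{document}
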